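\documentclass[a4paper]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\DeclareMathOperator{\E}{\mathbf{E}}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\PPM}{PPM}
\DeclareMathOperator*{\hilb}{hilb}
\newcommand{\X}{\mathbb{X}}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}

\newenvironment{proof}{\begin{trivlist}\item[]
\noindent\textbf{Proof:}}{$\Box$\par\end{trivlist}}

\begin{document}

\title{Why Are There Fewer Facts Than Words?\\
  A Short Proof of the Theorem about Facts and Words}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  D\k{e}bowski's theorem about facts and words compares three rates of
  power-law growth for a stationary process over a finite alphabet.
  The number of independent facts inferrable from a text grows no
  faster than the mutual information between adjacent blocks, which
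  grows no faster than the PPM order plus the number of distinct PPM
  words. We prove the probabilistic and the algorithmic version of
  this theorem by one short argument, with unchanged hypotheses and
  conclusions. To bound the facts, we multiply the weight of a text by
  $3/2$ for each fact inferrable from it and apply the Gibbs
  inequality once. To reach the words, we compare the PPM probability
  with a product of multinomial coefficients. The proof needs no
  symmetry of algorithmic information, no Stirling-type estimates, no
  ergodic theorem, and no ergodic decomposition.
\end{abstract}

\section{Introduction}

A text that keeps describing a large body of independent facts must
have a large vocabulary. For texts modeled by a stationary process,
this intuition was made precise by D\k{e}bowski \cite{D18} in the
theorem about facts and words. The facts are either fair coin flips or
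the digits of an algorithmically random sequence. The words are the
substrings whose length is the best context length for the Prediction
by Partial Matching (PPM) code. The theorem is easy to state, whereas
its proof draws on several separate theories. Thus we may ask:
\begin{quote}
  How much of this apparatus is needed to see that there are fewer
  facts than words?
\end{quote}
We will show that a change of weights and some counting suffice.

The subject goes back to Hilberg's hypothesis \cite{Hilberg90} of a
power law for the entropy of natural language. This hypothesis was
linked with vocabulary growth heuristically in \cite{D06}, and
rigorously, for grammar-based codes, in \cite{D11}. The theorem for
PPM words was proved in \cite{D18}. There, the two kinds of facts are
handled by two separate chains of information inequalities, the
algorithmic one resting on the symmetry of information for Kolmogorov
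complexity. The words are handled by splitting the PPM code length
into the empirical entropy and remainders of the Stirling formula.
This part also requires universality of the PPM mixture, whose proof
is only sketched, by an appeal to the ergodic theorem and the ergodic
decomposition.

The theory was subsequently presented in the book \cite{D21} and
carried over to other notions of a word. Paper \cite{D20a} uses a
consistent Markov order estimator and imports the Stirling-type bound
from \cite{D18}. Paper \cite{D20b} uses a unifilar order estimator and
the normalized maximum likelihood. Its argument, which combines
subadditivity, a count of empirical distributions, and universality
derived from the ergodic theorem, is the closest one to our treatment
of words, although it does not concern PPM words. The brief account
\cite{D22} quotes its two key inequalities from \cite{D21} and
\cite{D20a} without proof. We rely on that account for the contents of
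\cite{D21}. The bound for facts quoted there has the same form as in
\cite{D18}.

From \cite{D18} we keep the idea of passing through the redundancy by
a telescoping sum, and the idea of conditioning on the future of the
process. We replace the two laborious parts.
\begin{enumerate}
\item \emph{Facts.} We do not estimate any mutual information between
  the text and the facts. We reward each text for the facts inferrable
  from it and observe that the total reward is bounded. This covers
  both kinds of facts at once. Conditional Kolmogorov complexity does
  not appear, and the random number of facts need not be encoded.
\item \emph{Words.} We leave the multinomial coefficients in the PPM
  probability as they are. Such coefficients are supermultiplicative,
  which yields the bound by the vocabulary. Multinomial probabilities
  do not exceed one, which yields universality for all stationary
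  processes. Neither the empirical entropy nor the mixture over orders
  is needed.
\end{enumerate}
The devices themselves are classical. Exponential reweighting in the
Gibbs inequality underlies the Donsker--Varadhan formula \cite{DV83};
see \cite{GMS20} for related proofs of Fano-type inequalities.
Integrable functions were used as randomness tests by Levin and G\'acs
\cite{Gacs80,LV08}. The link between adaptive codes and counting is
known from \cite{Cover73,CW84b}, and universality through Markov
approximations from \cite{Ryabko84}. Our contribution is their use in
shortening this proof.

Section \ref{secMeasures} lists the textbook results that we assume.
Section \ref{secFacts} recalls the two kinds of facts. Section
\ref{secTheorem} defines PPM words and states the theorem, and Section
\ref{secConclusion} contains some final comments. The two halves of
the proof occupy Appendices \ref{appFacts} and \ref{appWords}. No
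result of \cite{D18} or of its sequels is assumed.

\section{Stationary processes and information measures}
\label{secMeasures}

Throughout, $(X_i)_{i=1}^\infty$ is a stationary process, not
necessarily ergodic, over the alphabet $\X=\{1,\dots,D\}$. We write
$X_j^k:=(X_j,\dots,X_k)$. Logarithms are binary; the natural
logarithms of \cite{D18} give the same exponents. Symbols $H$ and $I$
denote the Shannon entropy and mutual information, i.e., the
expectations of the pointwise quantities used in \cite{D18}. Symbol
$K$ denotes the prefix-free Kolmogorov complexity, and
\begin{align}
  I_a(x;y):=K(x)+K(y)-K(x,y)
\end{align}
is the algorithmic mutual information. A binary sequence $z$ is
\emph{algorithmically random} if $K(z_1^k)\ge k-O(1)$. The fair coin
measure on infinite binary sequences is denoted by $\lambda$.

We assume four standard results, see \cite{CT06} for the first two and
\cite{LV08} for the other two.
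\begin{enumerate}
\item[(A)] \emph{Gibbs inequality.} If $X$ takes finitely many values
  and a measurable function $r\ge 0$ satisfies $\sum_x r(x|y)\le 1$,
  then $H(X|Y)\le\E[-\log r(X|Y)]$ for any random variable $Y$.
\item[(B)] \emph{Entropy rate.} The entropies
  $H(X_{k+1}|X_1^k)=H(X_1|X_2^{k+1})$ converge to
  $h:=H(X_1|X_2^\infty)$. By the chain rule,
  $hn=H(X_1^n|X_{n+1}^\infty)\le H(X_1^n)$.
\item[(C)] \emph{Coding.} Function $K$ is computably approximable from
  above, we have $\sum_{x\in\X^*}2^{-K(x)}\le 1$, and
  $K(x,y)=K(xy)+O(1)$ for $x$ and $y$ of equal length. If $Q_{n,k}$
  are rational probability distributions on $\X^n$, computable
  uniformly in integers $n$ and $k$, then
  $K(x)\le-\log Q_{n,k}(x)+O(\log n)$ uniformly in $x\in\X^n$ and
  $|k|\le n$, by the Shannon--Fano code.
\item[(D)] \emph{Martin-L\"of tests.} If sets $O_1,O_2,\dots$ of
  binary sequences are uniformly effectively open and
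  $\lambda(O_m)\le 2^{-m}$, then $\bigcap_m O_m$ contains no
  algorithmically random sequence.
\end{enumerate}

Power-law growth is measured by the \emph{Hilberg exponent}
\cite{D18},
\begin{align}
  \hilb_{n\to\infty}s(n):=
  \limsup_{j\to\infty}\frac{\log\left(1+\max\{s(2^j),0\}\right)}{j}.
\end{align}
Equivalently, it is the infimum of those $\beta>0$ for which
$s(n)\le n^\beta$ for all sufficiently large powers of two $n$. Hence
the exponent is monotone in $s$. Moreover, it does not increase when
we replace $s(n)$ with $s(2n)$, add a term $O(\log n)$, or multiply by
a positive factor $O(\log n)$. We will use these rules tacitly.

\section{Strongly nonergodic and perigraphic processes}
\label{secFacts}

Facts are read from a text by a function
$g:\mathbb{N}\times\X^*\to\{0,1,2\}$, where $g(k;x)$ is the value that
text $x$ assigns to the $k$-th fact and $2$ means no answer. For a
binary sequence $z$, the number of initial facts read correctly is
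\begin{align}
  S(x,z):=\sup\{l\ge 0: g(k;x)=z_k\text{ for all }1\le k\le l\}.
\end{align}

\begin{definition}[cf.\ \cite{D11,D18}]
  \label{defStrong}
  The process is \emph{strongly nonergodic} if, for some function $g$
  and some random sequence $Z=(Z_k)_{k=1}^\infty$ with distribution
  $\lambda$,
  \begin{align}
    \label{Knowable}
    \lim_{m\to\infty}P\left(g(k;X_i^{i+m-1})=Z_k\right)=1
    \quad\text{for all $i,k\in\mathbb{N}$}.
  \end{align}
  The set of \emph{probabilistic facts} inferrable from $X_1^n$ is
  then $U(X_1^n):=\{l\in\mathbb{N}:l\le S(X_1^n,Z)\}$.
\end{definition}

\begin{definition}[cf.\ \cite{D18}]
  \label{defAlg}
  Given a computable function $g$ and an algorithmically random
  sequence $z$, the set of \emph{algorithmic facts} inferrable from
  $X_1^n$ is $U_a(X_1^n):=\{l\in\mathbb{N}:l\le S(X_1^n,z)\}$. The
  process is \emph{perigraphic} if
  $\hilb_{n\to\infty}\E\card U_a(X_1^n)>0$ for some such $g$ and $z$.
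\end{definition}

\section{Theorem about facts and words}
\label{secTheorem}

Let $x\in\X^n$ with $n\ge 1$ and let $k\ge 0$. The \emph{context} of a
position $i>k$ is the string $x_{i-k}^{i-1}$. Let $b_i$ count the
positions $j$ with $k<j<i$ that have the same context as $i$, and let
$c_i$ count those among them for which also $x_j=x_i$.

\begin{definition}[cf.\ \cite{CW84a,D18}]
  The \emph{PPM probabilities} of $x$ are $\PPM_{-1}(x):=D^{-n}$ and,
  for $k\ge 0$,
  \begin{align}
    \label{PPMDef}
    \PPM_k(x):=D^{-\min\{k,n\}}\prod_{i=k+1}^n\frac{c_i+1}{b_i+D}.
  \end{align}
  The corresponding code lengths are
  \begin{align}
    L_k(x):=-\log\PPM_k(x),\qquad L(x):=\min_{k\ge-1}L_k(x).
  \end{align}
  The \emph{PPM order} $G_{\PPM}(x)$ is the least $k$ with
  $L_k(x)=L(x)$.
\end{definition}
Since $L_k(x)=L_{-1}(x)$ for $k\ge n$, the minimum is attained and
$G_{\PPM}(x)<n$.

Let $V(k|x)$ be the set of substrings of $x$ of length $k$. For
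$k\le 0$ it consists of the empty string. The set of \emph{PPM words}
is $V_{\PPM}(x):=V(G_{\PPM}(x)|x)$, and we abbreviate
\begin{align}
  W(x):=G_{\PPM}(x)+\card V_{\PPM}(x)\ge 0.
\end{align}
Here are the two versions of the theorem.

\begin{theorem}[facts and words I, \cite{D18}]
  \label{theoI}
  Every stationary strongly nonergodic process over a finite alphabet
  satisfies
  \begin{align}
    \hilb_{n\to\infty}\E\card U(X_1^n)
    \le\hilb_{n\to\infty}I(X_1^n;X_{n+1}^{2n})
    \le\hilb_{n\to\infty}\E W(X_1^n).
  \end{align}
\end{theorem}

\begin{theorem}[facts and words II, \cite{D18}]
  \label{theoII}
  Every stationary process over a finite alphabet satisfies, for any
  computable $g$ and any algorithmically random $z$,
  \begin{align}
    \hilb_{n\to\infty}\E\card U_a(X_1^n)
    \le\hilb_{n\to\infty}\E I_a(X_1^n;X_{n+1}^{2n})
    \le\hilb_{n\to\infty}\E W(X_1^n).
  \end{align}
\end{theorem}

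\begin{proof}
  In either theorem, equation (\ref{RedundancyMI}) identifies the
  middle term with the exponent of the redundancy $R(n)$ defined in
  (\ref{Redundancy}). The left inequality is then given by Theorem
  \ref{theoFacts} in Appendix \ref{appFacts}, and the right one by
  Theorem \ref{theoWords} in Appendix \ref{appWords}.
\end{proof}

\section{Conclusion}
\label{secConclusion}

Both inequalities express the impossibility of compressing a text
below the entropy rate. A reader who knows the facts can shorten the
code of a text by a fixed amount per inferrable fact, so the code must
have been redundant by that amount. On the other hand, encoding two
blocks together saves the PPM code little more than the cost of its
vocabulary, and these savings, summed over all scales, exhaust its
redundancy.

The probabilistic and the algorithmic case differ essentially at one
point, namely, in the reason why a normalizing constant is bounded.
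The factor $3/2$ can be replaced with any rational number between $1$
and $2$. Moreover, our estimates do not require $n$ to be a power of
two, so the proof also applies to the Hilberg exponent taken over all
$n$, as in \cite{D20b,D22}. We have not addressed the almost sure
version of the theorem, which was posed as an open problem in
\cite{D18}.

\appendix

\section{Facts and mutual information}
\label{appFacts}

We begin with the telescoping argument of \cite{D18}. The condition
for equality is taken from \cite{D20b}.

\begin{theorem}[cf.\ \cite{D18,D20b}]
  \label{theoDoubling}
  If $\lim_{n\to\infty}s(n)/n=0$ then
  \begin{align}
    \hilb_{n\to\infty}s(n)\le\hilb_{n\to\infty}[2s(n)-s(2n)].
  \end{align}
  If additionally $s\ge 0$ then the two sides are equal.
\end{theorem}
\begin{proof}
  The left side is at most $1$, so it suffices to bound it by every
  $\beta<1$ that exceeds the right side. For such $\beta$ and all
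  large powers of two $n$,
  \begin{align}
    s(n)=\sum_{j=0}^\infty\frac{2s(2^jn)-s(2^{j+1}n)}{2^{j+1}}
    \le\sum_{j=0}^\infty\frac{(2^jn)^\beta}{2^{j+1}}=O(n^\beta).
  \end{align}
  For $s\ge 0$, the converse follows from $2s(n)-s(2n)\le 2s(n)$.
\end{proof}

From now on we treat two cases simultaneously. For $x\in\X^n$:
\begin{itemize}
\item in case I, we put $\ell(x):=-\log P(X_1^n=x)$, and $Z$ is the
  random sequence from Definition \ref{defStrong};
\item in case II, we put $\ell(x):=K(x)$, and $Z$ is constant, equal
  to the algorithmically random sequence from Definition \ref{defAlg}.
\end{itemize}
The \emph{redundancy}
\begin{align}
  \label{Redundancy}
  R(n):=\E\ell(X_1^n)-hn
\end{align}
is nonnegative by (A)--(C). Let $J(n)$ stand for
$I(X_1^n;X_{n+1}^{2n})$ in case I and for $\E I_a(X_1^n;X_{n+1}^{2n})$
in case II. Stationarity and (C) give $J(n)=2R(n)-R(2n)+O(1)$. We also
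have $R(n)/n\to 0$, as shown independently in Theorem
\ref{theoUniversal} below. Thus Theorem \ref{theoDoubling} yields
\begin{align}
  \label{RedundancyMI}
  \hilb_{n\to\infty}J(n)=\hilb_{n\to\infty}R(n).
\end{align}

\begin{theorem}[facts and redundancy]
  \label{theoFacts}
  In both cases,
  \begin{align}
    \log(3/2)\,\E S(X_1^n,Z)\le R(n)+O(1).
  \end{align}
\end{theorem}
\begin{proof}
  For an arbitrary binary sequence $z$, consider the total weight
  \begin{align}
    t_n(z):=\sum_{x\in\X^n}2^{-\ell(x)}(3/2)^{S(x,z)}.
  \end{align}
  We first check that $\E t_n(Z)$ is bounded in $n$. For a fixed $x$,
  condition $S(x,z)\ge l$ prescribes $l$ bits of $z$, so it has
  $\lambda$-measure at most $2^{-l}$. Hence
  \begin{align}
    \int(3/2)^{S(x,z)}d\lambda(z)\le\sum_{l=0}^\infty(3/4)^l=4.
  \end{align}
  In case I, this gives $\E t_n(Z)\le 4$. In case II, it gives
  $\int t\,d\lambda\le 4$ for $t:=\sum_n t_n$ by (C), so the sets
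  $O_m:=\{z:t(z)>2^{m+2}\}$ satisfy $\lambda(O_m)\le 2^{-m}$. They are
  uniformly effectively open, since $g$ is computable and $z\in O_m$
  is always witnessed by finitely many upper bounds on values of $K$
  and finitely many bits of $z$. By (D), we obtain
  $t_n(Z)\le t(Z)<\infty$.

  Next, $Z$ is almost surely a measurable function of
  $X_{n+1}^\infty$. In case II this is trivial. In case I, by
  (\ref{Knowable}), each $Z_k$ is the almost sure limit of
  $g(k;X_{n+1}^{n+m})$ along a subsequence of $m$. Thus we may apply
  (A) with $Y=X_{n+1}^\infty$ to the probability distribution
  \begin{align}
    r(x|Y):=\frac{2^{-\ell(x)}(3/2)^{S(x,Z)}}{t_n(Z)},
    \qquad x\in\X^n.
  \end{align}
  Since $\log t_n\le t_n$, we have almost surely
  \begin{align}
    -\log r(X_1^n|Y)+\log(3/2)\,S(X_1^n,Z)\le\ell(X_1^n)+t_n(Z).
  \end{align}
  All four terms are nonnegative. By (A) and (B), the expectation of
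  the first one is at least $H(X_1^n|X_{n+1}^\infty)=hn$. Taking
  expectations ends the proof.
\end{proof}

\section{Mutual information and PPM words}
\label{appWords}

Let $N(w|x)$ be the number of occurrences of a nonempty string $w$ in
$x$, with overlaps allowed. For $k\ge 0$, we define the product of
multinomial coefficients
\begin{align}
  T_k(x):=\prod_{u\in\X^k}\frac{N_u!}{\prod_{a\in\X}N(ua|x)!},
  \qquad\text{where } N_u:=\sum_{a\in\X}N(ua|x).
\end{align}
The factor indexed by $u$ counts the strings that contain each symbol
$a$ exactly $N(ua|x)$ times. The PPM code length is close to
$\log T_k(x)$.

\begin{theorem}
  \label{theoSandwich}
  For $k\ge 0$ and $x\in\X^n$,
  \begin{align}
    0\le L_k(x)-\log T_k(x)\le D\left[k+\card V(k|x)\right]\log(n+1).
  \end{align}
\end{theorem}
\begin{proof}
  In (\ref{PPMDef}), the positions with context $u$ contribute the
  denominators $D,D+1,\dots,D+N_u-1$. Those among them that carry
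  symbol $a$ contribute the numerators $1,2,\dots,N(ua|x)$. This gives
  the known formula, cf.\ \cite{CW84b,D18},
  \begin{align}
    \frac{1}{\PPM_k(x)}
    =T_k(x)\,D^{\min\{k,n\}}\prod_{u\in\X^k}\binom{N_u+D-1}{D-1}.
  \end{align}
  The binomial coefficient counts the $D$-tuples of nonnegative
  integers with sum $N_u\le n$. Hence it lies between $1$ and
  $(n+1)^D$, and it equals $1$ unless $u\in V(k|x)$. Finally,
  $1\le D\le(n+1)^D$.
\end{proof}

The first consequence bounds the gain from encoding two blocks
together.

\begin{theorem}
  \label{theoJoin}
  For $x,y\in\X^n$,
  \begin{align}
    L(x)+L(y)-L(xy)\le 2D\,W(xy)\log(n+1).
  \end{align}
\end{theorem}
\begin{proof}
  Put $k:=G_{\PPM}(xy)$. The left side is at most
  $L_k(x)+L_k(y)-L_k(xy)$, which vanishes for $k=-1$. For $k\ge 0$,
  sets $V(k|x)$ and $V(k|y)$ are contained in $V(k|xy)$, so by Theorem
  \ref{theoSandwich} it is enough to show that
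  \begin{align}
    T_k(x)\,T_k(y)\le T_k(xy).
  \end{align}
  We compare the factors indexed by the same $u$. Observe that
  $N(ua|x)+N(ua|y)\le N(ua|xy)$ for each $a$. Concatenate a string
  counted for $x$, a string counted for $y$, and a fixed string made
  of the missing symbols. This maps pairs of strings injectively into
  the strings counted for $xy$.
\end{proof}

The second consequence is universality. Let us write
\begin{align}
  B(n):=\E L(X_1^n)-hn.
\end{align}

\begin{theorem}[cf.\ \cite{Ryabko84}]
  \label{theoUniversal}
  In both cases, $0\le R(n)\le B(n)+O(\log n)$. Moreover, $B(n)/n$ and
  $R(n)/n$ tend to $0$.
\end{theorem}
\begin{proof}
  Since $-1\le G_{\PPM}(x)<n$ for $x\in\X^n$, statement (C) gives
  $K(x)\le L(x)+O(\log n)$. The first claim is thus contained in the
  chain
  \begin{align}
    hn\le H(X_1^n)\le\E K(X_1^n)\le\E L(X_1^n)+O(\log n).
  \end{align}
  It remains to show $\limsup_{n\to\infty}B(n)/n\le 0$. Fix $k\ge 0$
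  and let $p(\cdot|u)$ be the distribution of $X_{k+1}$ given
  $X_1^k=u$, chosen arbitrarily if $P(X_1^k=u)=0$. For $x\in\X^n$ with
  $n>k$, we have
  \begin{align}
    T_k(x)\prod_{i=k+1}^n p(x_i|x_{i-k}^{i-1})
    =\prod_{u\in\X^k}
    \left[N_u!\prod_{a\in\X}\frac{p(a|u)^{N(ua|x)}}{N(ua|x)!}\right]
    \le 1,
  \end{align}
  because each bracket is a multinomial probability. Hence
  $\E\log T_k(X_1^n)\le nH(X_{k+1}|X_1^k)$ by stationarity. As
  $L\le L_k$ and $\card V(k|x)\le D^k$, Theorem \ref{theoSandwich}
  yields
  \begin{align}
    \limsup_{n\to\infty}B(n)/n\le H(X_{k+1}|X_1^k)-h.
  \end{align}
  By (B), the right side tends to $0$ as $k\to\infty$.
\end{proof}

Now we can complete the argument.

\begin{theorem}[redundancy and words]
  \label{theoWords}
  In both cases,
  \begin{align}
    \hilb_{n\to\infty}R(n)\le\hilb_{n\to\infty}\E W(X_1^n).
  \end{align}
\end{theorem}
\begin{proof}
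  By stationarity and Theorem \ref{theoJoin}, we have
  $2B(n)-B(2n)\le 2D\log(n+1)\E W(X_1^{2n})$. Together with Theorems
  \ref{theoUniversal} and \ref{theoDoubling}, this gives
  \begin{align}
    \hilb_{n\to\infty}R(n)
    \le\hilb_{n\to\infty}B(n)
    \le\hilb_{n\to\infty}[2B(n)-B(2n)]
    \le\hilb_{n\to\infty}\E W(X_1^n).
  \end{align}
\end{proof}

\end{document}
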